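\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\LA}{L_{\mathbb{A}^1}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\Lzar}{L_{\mathrm{Zar}}}
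\newcommand{\FSyn}{\mathrm{FSyn}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Corr}{\mathrm{Corr}^{\mathrm{fr}}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tel}{\operatorname{tel}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic group completion without the plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann, Elmanto, Hoyois, Khan, Sosnilo and Yakerson described the infinite loop spaces of $\MGL$, $\MSL$ and the motivic sphere as plus constructions of stabilised Hilbert schemes of points. They left open whether the plus construction is needed in characteristic zero. We show that it is not. The proof adapts the torsion--extension condition from Hilman's equivariant group completion theorem, with finite syntomic transfers in the role of multiplicative norms. A relative form of the argument shows that, on smooth affine schemes, no sheafification is needed either.
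\end{abstract}

\tableofcontents

\section{Introduction}

The group completion theorem \cite{MS} builds the group completion of a commutative monoid in spaces in two steps: a mapping telescope, followed by Quillen's plus construction. The second step is often unavoidable. For finite sets the telescope is $\Z\times B\Sigma_\infty$, whose fundamental group is not even abelian. In motivic homotopy theory, finite sets are replaced by finite syntomic schemes. Building on work of Garkusha and Panin \cite{GP}, Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHK1,EHK3} expressed several motivic infinite loop spaces as group completions of moduli stacks of such schemes. With Bachmann \cite{BEH}, they deduced that over any field
\[
\Omega^\infty\MGL\simeq \Lmot\big(\Z\times\Hilb^{\mathrm{lci}}_\infty(\A^\infty)\big)^+,
\]
with similar formulas for $\MSL$ and for the sphere spectrum $\mathbf 1$. They removed the plus construction in positive characteristic and left characteristic zero as an open question \cite[Rmk.~1.3]{BEH}.

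In this article we answer that question. We also show that the resulting formulas hold section by section on smooth affine schemes.

\begin{convention}
We fix a field $k$. Rings are commutative $k$--algebras unless otherwise stated. We write $\Sigma^\infty$ and $\Omega^\infty$ for the infinite $\mathbb P^1$--suspension and loop functors, $\Lmot$ for motivic localisation, $\Lzar$ for Zariski sheafification, and $(\LA\F)(X)=|\F(X\times\Delta^\bullet)|$. We view presheaves on affine schemes as functors of rings.
\end{convention}

\begin{notation}
Let $\FSyn(X)$ be the groupoid of finite syntomic $X$--schemes $Z$, that is, finite flat local complete intersections over $X$. An \emph{orientation} of $Z$ is a trivialisation of the determinant of the cotangent complex $\mathbb L_{Z/X}$. A \emph{framing} is a path from $[\mathbb L_{Z/X}]$ to $0$ in the K--theory space $\KK(Z)$. These structures define presheaves $\FSyn^{\ori}$ and $\FSyn^{\fr}$. All three are $\mathbb E_\infty$--monoids under disjoint union, which we write as $+$.

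Let $h=\langle1\rangle+\langle-1\rangle$ be two points with opposite framings. For each of the three presheaves, the subscript $\infty$ denotes the colimit along $+h$ of its parts of degree $2d$. These colimits are motivically equivalent to the smooth ind--schemes $\Hilb^{\mathrm{lci}}_\infty(\A^\infty)$, $\Hilb^{\ori}_\infty(\A^\infty)$ and $\Hilb^{\fr}_\infty(\A^\infty)$ of \cite[\S1]{BEH}.
\end{notation}

Our general result is Theorem~\ref{thm:main}. It has the following consequence, proved at the end of \S\ref{sec:main}.

\begin{theorem}\label{thm:intro}
Over any field $k$ there are equivalences of motivic spaces
\begin{align*}
\Omega^\infty\MGL&\simeq\Lmot\big(\Z\times\Hilb^{\mathrm{lci}}_\infty(\A^\infty)\big),\\
\Omega^\infty\MSL&\simeq\Lmot\big(\Z\times\Hilb^{\ori}_\infty(\A^\infty)\big),\\
\Omega^\infty\mathbf 1&\simeq\Lmot\big(\Z\times\Hilb^{\fr}_\infty(\A^\infty)\big).
\end{align*}
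Moreover, for every connected smooth affine $k$--scheme $X$,
\[
(\Omega^\infty\MGL)(X)\simeq\Z\times(\LA\FSyn_\infty)(X),
\]
and likewise for $\MSL$ with $\FSyn^{\ori}_\infty$ and for $\mathbf 1$ with $\FSyn^{\fr}_\infty$.
\end{theorem}

The second assertion appears in \cite{BEH} when $X$ is the spectrum of a field, with a plus construction in characteristic zero. For general $X$ it is, to our knowledge, new in every characteristic. On $\pi_0$ it says that $\MGL^{0,0}(X)$ is the abelian group generated by finite syntomic $X$--schemes, with the relations $[Z\sqcup Z']=[Z]+[Z']$ and $[W_0]=[W_1]$ for $W$ finite syntomic over $X\times\A^1$. The description in \cite{EHK3} is Zariski--local, and its authors express the hope for a global one; we obtain this in degree zero for affine schemes. Theorem~\ref{thm:main} also removes the sheafification from the theorem of Garkusha and Panin: if $k$ is perfect and $X$, $Y$ are smooth and affine, then $[\Sigma^\infty X_+,\Sigma^\infty Y_+]$ is generated by framed correspondences, with the same two kinds of relation.

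The method comes from Hilman's equivariant group completion theorem \cite{Hil}. He shows that an abstract localisation is a telescope under a \emph{torsion--extension} condition: each element to be inverted must divide the restriction of a global one. He checks this using norms, since $x$ is a factor of $\mathrm{res}^G_H\mathrm N^G_Hx$ by the double coset formula \cite[\S3]{Hil}. Our first observation is that the plus construction is controlled by the same condition, for restriction along $S^1\to\ast$. Our second is that the condition can be checked in the same way. Every framed finite syntomic scheme over a ring is a summand of the zero fibre of a finite map $\A^q\to\A^q$. This fibre is a restriction of a transfer, and it can be deformed to one defined over $k$. These two observations settle the question of \cite{BEH}. The removal of the sheafification takes more work. It rests on a relative form of the second observation, for restriction along $R\to R[u^{-1}]$ (Proposition~\ref{prop:subtraction}).

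The closest earlier result in characteristic zero that we know of concerns all finite flat schemes and algebraic K--theory \cite[Rmk.~3.7]{HJN}. The homotopy used there passes through a scheme which is not syntomic. Several of our tools are classical. Residual subschemes are the basic device of linkage and of the theory of Euler class groups \cite{BS}, and framed correspondences given by polynomials with prescribed leading terms were studied by Druzhinin \cite{Dru}. We use the patching arguments of Milnor \cite{Mil} and Quillen \cite{Qui}. Polynomial functions on subdivided complexes are used as in Corti\~nas--Thom \cite{CT}.

The article is arranged as follows. In \S\ref{sec:prelim} we explain how to describe finite syntomic schemes by equations. We prove the main theorem in \S\ref{sec:main} and discuss its scope in \S\ref{sec:final}. Appendix~\ref{app} contains the facts about patching and simplicial approximation that we need.

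\section{Some preliminaries}\label{sec:prelim}

\begin{notation}
Let $\F$ be a functor from rings to $\mathbb E_\infty$--monoids. An \emph{elementary homotopy} over $R$ is an object $W\in\F(R[t])$. It joins any objects equivalent to its fibres $W_0$ and $W_1$. We write $Z\sim Z'$, and call the two objects \emph{homotopic}, if they are joined by a finite chain of elementary homotopies. This means that they agree in $\pi_0(\LA\F)(R)$. We call $Z$ a \emph{summand} of $Z''$ if $Z+Z'\simeq Z''$ for some $Z'$.
\end{notation}

\begin{recollection}\label{rec:cyclic}
For a point $\mu$ of an $\mathbb E_\infty$--monoid $M$, let $\tel_\mu M$ be the colimit of $M\xrightarrow{+\mu}M\xrightarrow{+\mu}\cdots$. It maps to the localisation $M[\mu^{-1}]$ in $\mathbb E_\infty$--monoids. Suppose that for some $n\geq2$ the cyclic permutation of $n$ letters lies in the kernel of $\Sigma_n\to\pi_1(M,n\mu)$. Then $\tel_\mu M\to M[\mu^{-1}]$ is an equivalence. This criterion goes back to Voevodsky and Robalo; see \cite[Prop.~5.1]{BEH}.
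\end{recollection}

We will treat all our moduli stacks at once by means of the following auxiliary ones.

\begin{construction}[Presentations]
Let $A$ be a smooth affine $k$--scheme of pure dimension $m$. Let $\F_A(R)$ be the space of finite syntomic $R$--schemes $Z$ with a $k$--morphism $p\colon Z\to A$ and a path in $\KK(Z)$ from $[\mathbb L_{Z/R}]$ to $[p^*\Omega_A]-[\Os^m]$. In particular $\F_{\Spec k}=\FSyn^{\fr}$.

Let $B=A\times\A^j$ and $q=m+j$. If a closed subscheme $Z\subseteq B_R$ with ideal $I$ is finite syntomic over $R$, then $\mathbb L_{Z/R}$ is the complex $I/I^2\to\Omega_B|_Z$. Hence a basis $f=(f_1,\dots,f_q)$ of $I/I^2$ makes $Z$ an object of $\F_A(R)$. We call the embedding and the basis a \emph{presentation} of this object. Two bases give homotopic paths exactly when their transition matrix is trivial in $\KK_1(Z)$. The object is also unchanged by \emph{adding a zero coordinate}, which replaces $(Z,f)$ by $(Z\times0,(f,z))$ in $B\times\A^1_z$.

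Suppose that the zero scheme of a map $\Gamma\colon B_R\to\A^q_R$ is finite over $R$. Then it is syntomic, and the entries of $\Gamma$ form a basis of its conormal module (cf.\ \cite[Tag 00SW]{Stacks}). We write $V(\Gamma)\in\F_A(R)$ for the resulting object. The same applies to any open and closed part of a zero scheme which is finite over $R$. For a unit $c$, we put $\langle c\rangle=V(cy)\in\FSyn^{\fr}(R)$, where $y$ is the coordinate of $\A^1$.

For each $A$ we fix a finite map $\nu\colon A\to\A^m$, by Noether normalisation. We extend it to $\nu\colon B\to\A^q$ by the identity of $\A^j$, and write $\nu^d=(\nu_1^d,\dots,\nu_q^d)$.
\end{construction}

\begin{lemma}\label{lem:presentation}
Every $Z\in\F_A(R)$ has a presentation. If $J\subseteq R$ is a finitely generated ideal, then any presentation of $Z_{R/J}$ extends to one of $Z$, after adding zero coordinates.
\end{lemma}
\begin{proof}
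The first statement is the case $J=R$ of the second. Lift the given $j$ coordinate functions to $Z$, and append finitely many $R$--module generators of $J\Os(Z)$ as new coordinates. This defines a closed embedding of $Z$ extending the given one. The path in $\KK(Z)$ shows that the conormal module is stably free. After adding zero coordinates it is free. Since $\KK_1=\mathrm{GL}/\mathrm E$, after adding more of them it has a basis which induces the given path.

Modulo $J$, this basis differs from the prescribed one by a matrix which is trivial in $\KK_1$. After a last enlargement, the matrix is a product of elementary matrices. It therefore lifts to such a product over $\Os(Z)$, which we use to correct the basis.
\end{proof}

\begin{construction}[Transfers]
Let $S\in\FSyn^{\fr}(R)$. By additivity of the cotangent complex, an object $Z\in\F_A(\Os(S))$ can be regarded as an object $\tr_SZ\in\F_A(R)$. On presentations, one takes the coordinates and equations of $Z$ followed by those of $S$. For $Z\in\F_A(R)$ we put $S\cdot Z=\tr_S(Z_S)$. Up to equivalence, these operations are additive in each variable and commute with base change. The object $\langle c\rangle\cdot Z$ is obtained by multiplying one basis element by $c$.

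We need two formulas. First, if $\Gamma\colon B_R\to\A^q_R$ and $P\colon\A^q_R\to\A^q_R$ are finite, and $y$ denotes the coordinates on $V(P)$, then
\begin{equation}\label{eq:transfer}
V(P\circ\Gamma)\simeq\tr_{V(P)}V(\Gamma-y).
\end{equation}
Indeed, the right side is presented in $B\times\A^q$ by $(\Gamma-y,P(y))$. An elementary change of basis gives $(P\circ\Gamma,y-\Gamma)$, and the unipotent change of coordinates $z=y-\Gamma$ gives the left side with zero coordinates added. Second, for even $d\geq2$ and $q\geq1$,
\begin{equation}\label{eq:power}
V(y_1^d,\dots,y_q^d)\sim nh\quad\text{for some }n.
\end{equation}
For $q=1$, the homotopy $V(y^{e-1}(y+t))$ joins $V(y^e)$ to the sum of $\langle(-1)^{e-1}\rangle$ and the scheme $y^{e-1}=0$ with basis $(1+y)y^{e-1}$. The basis $(1+ty)y^{e-1}$ joins the latter to $V(y^{e-1})$. Induction on $e$ proves the case $q=1$, and the general case follows from $h\cdot h\simeq2h$.
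\end{construction}

\begin{setting}\label{setting}
From now on, $(\F,\mathsf E,\mu)$ is one of the following triples, consisting of a presheaf, a motivic spectrum and a point of $\F(k)$.
\begin{enumerate}
\item[(a)] $\F=\FSyn$, $\mathsf E=\MGL$ and $\mu=h$.
\item[(b)] $\F=\FSyn^{\ori}$, $\mathsf E=\MSL$ and $\mu=h$.
\item[(c)] $\F=\Corr(-,Y)$, the presheaf of framed finite syntomic schemes with a map to a smooth affine $k$--scheme $Y$, and $\mathsf E=\Sigma^\infty Y_+$. To define $\mu$, let $A$ be the total space of the normal bundle of a closed embedding $Y\subseteq\A^m$. A trivialisation of $\Omega_A$ gives a map $\F_A\simeq\Corr(-,A)\to\F$. We let $\mu$ be the image of $h\cdot V(\nu)$.
\end{enumerate}
Taking $Y=\Spec k$ and $m=0$ in (c) gives $(\FSyn^{\fr},\mathbf 1,h)$. In statements involving $\mathsf E$ in case (c), we assume that $k$ is perfect or that $Y=\Spec k$. There is then an equivalence of presheaves on smooth $k$--schemes
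\begin{equation}\label{eq:known}
\Omega^\infty\mathsf E\simeq\Lzar(\LA\F)^{\gp}.
\end{equation}
See \cite[Cors.~3.4.2 and 3.4.4]{EHK3} for (a) and (b), and \cite[\S1.3 and \S3.5]{EHK1}, which relies on \cite{GP}, for (c).
\end{setting}

\begin{lemma}\label{lem:lift}
Every $Z\in\F(R)$ lies in the essential image of an additive natural map $\F_A\to\F$, for some $A$. In case (c) we may take the map of Setting~\ref{setting}.
\end{lemma}
\begin{proof}
In case (c), use the zero section of $A\to Y$.

In case (a), embed $Z$ in $\A^n_R$ with conormal module $N$. Writing $N$ as the image of an idempotent matrix gives a map from $Z$ to a smooth affine scheme $Y'$ of idempotent matrices of rank $n$, and $N$ is the pullback of the tautological bundle $\mathcal N$. Choose a bundle $\mathcal E$ on $Y'$ such that $\Omega_{Y'}\oplus\mathcal N\oplus\mathcal E$ is free, and put $A=\Spec\operatorname{Sym}\mathcal E$. Then $[\Omega_A]-\dim A=n-[\mathcal N]$ in $\KK_0(A)$. This class pulls back to $[\mathbb L_{Z/R}]$ along $Z\to Y'\to A$, so $Z$ lifts to $\F_A(R)$.

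In case (b) the module $\det N$ is trivial, so we may first replace $Y'$ by the scheme of trivialisations of $\det\mathcal N$. Then $\det\Omega_A$ is trivial, and a trivialisation gives a map $\F_A\to\FSyn^{\ori}$ by taking determinants. Changing the path by the class of a unit in $\KK_1(Z)$ yields the prescribed orientation.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{notation}
For $(\F,\mathsf E,\mu)$ as in Setting~\ref{setting}, put $\M(R)=\tel_\mu(\LA\F)(R)$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $R$ be any $k$--algebra.
\begin{enumerate}
\item[(i)] The canonical map $\M(R)\to(\LA\F)(R)^{\gp}$ is an equivalence.
\item[(ii)] If $a,b\in R$ generate the unit ideal, then the canonical map
\[
\M(R)\longrightarrow\M(R_a)\times_{\M(R_{ab})}\M(R_b)
\]
is an equivalence. Consequently, for every smooth affine $k$--scheme $X$,
\[
\M(X)\simeq\Map_{\mathrm{SH}(k)}(\Sigma^\infty X_+,\mathsf E).
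\]
\end{enumerate}
\end{theorem}

We begin with part (i). The following is Hilman's condition, written additively, with restriction to a subgroup replaced by restriction along $S^1\to\ast$.

\begin{condition}[Torsion--extension for loops]\label{cond}
Let $M$ be an $\mathbb E_\infty$--monoid and $\mu\in M$. We ask that for every $x$ in the commutative monoid $[S^1,M]$ of free homotopy classes, there be $r\in[S^1,M]$ and $n\geq0$ such that $x+r$ is the constant loop at $n\mu$.
\end{condition}

\begin{lemma}\label{lem:criterion}
The map $\tel_\mu M\to M^{\gp}$ is an equivalence if and only if Condition~\ref{cond} holds.
\end{lemma}
\begin{proof}
We have $[S^1,\tel_\mu M]=[S^1,M][\mu^{-1}]$, and the condition says that this monoid is a group. So the condition is necessary.

Assume that it holds. Applied to constant loops, it gives $M[\mu^{-1}]\simeq M^{\gp}$. Now apply it to the loop at $3\mu$ defined by a $3$--cycle $\sigma\in\Sigma_3$. We obtain a loop $r$, based at a point $z$, such that $3\mu+z$ lies in the component of $n\mu$ and $(\sigma,r)$ lies in the kernel of the homomorphism
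\[
\Sigma_3\times\pi_1(M,z)\longrightarrow\pi_1(M,3\mu+z).
\]
Conjugating by a transposition shows that $(\sigma^{-1},r)$ is in the kernel too. Hence so is $(\sigma^2,1)$, and so is $(\sigma,1)$. Adding the constant loop at $3\mu$, we find that $\sigma+\mathrm{id}_{n\mu}$ is nullhomotopic.

We may increase $n$ to make it even. The kernel of $\Sigma_{n+3}\to\pi_1(M,(n+3)\mu)$ is a normal subgroup containing a $3$--cycle. It therefore contains all even permutations, among them the cycle of length $n+3$. Recollection~\ref{rec:cyclic} finishes the proof.
\end{proof}

To verify the condition, we realise a given object as a summand of a fibre of a finite map. We prove a relative statement, since part (ii) will need it.

\begin{notation}
Let $\kappa\supseteq k$ be a field with a valuation $|\cdot|$ of any rank which is trivial on $k$. For $y\in\kappa^q$, put $\|y\|=\max(1,|y_1|,\dots,|y_q|)$. For $w\geq0$, we call a map $P\colon\A^q_k\to\A^q_k$ \emph{$w$--steep} if, for all such $\kappa$,
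\[
\|y\|>1\quad\Longrightarrow\quad\|P(y)\|>\|y\|^w.
\]
Such a map is finite, by the valuative criterion. For example, $(y_1^d,\dots,y_q^d)$ is $w$--steep when $d>w$.
\end{notation}

\begin{lemma}\label{lem:summand}
Let $\Gamma\colon B_R\to\A^q_R$ be finite. Let $Z\in\F_A(R)$ be presented in $B_R$, with ideal $I$ and basis $f$. There is an integer $w$ with the following property. Suppose that $P$ is $w$--steep and that $J\subseteq R$ is an ideal with
\[
f\equiv P\circ\Gamma\pmod{I^2+J\Os(B_R)}.
\]
Then there is a $q$--tuple $\phi$ of elements of $J\Os(B_R)$ such that
\begin{enumerate}
\item[(1)] $P\circ\Gamma+s\phi\colon B_{R[s]}\to\A^q_{R[s]}$ is finite;
\item[(2)] $Z$, with its presentation, is an open and closed part of $V(P\circ\Gamma+\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $R$--module $\Os(B_R)/I^2$ is finitely generated, say by the classes of $e_1,\dots,e_l$. Each $e_i$ satisfies a monic equation whose coefficients are polynomials over $R$ in the entries of $\Gamma$. Let $w$ bound the degrees of these polynomials. Whenever $R$ maps to the valuation ring of $\kappa$ and $x\in B(\kappa)$, the monic equations give
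\[
|e_i(x)|\leq\|\Gamma(x)\|^w.
\]
By hypothesis, $f-P\circ\Gamma$ is congruent modulo $I^2$ to a tuple $\phi$ of $J$--linear combinations of the $e_i$. The entries of $\phi$ satisfy the same bound.

For (1), let $R[s]$ map to the valuation ring of $\kappa$, and let $x\in B(\kappa)$ have integral image. If $\|\Gamma(x)\|>1$, then some entry of $P(\Gamma(x))$ has absolute value greater than $\|\Gamma(x)\|^w$. Adding $s\phi(x)$ does not change this absolute value, which contradicts integrality. So $\Gamma(x)$ is integral, and hence so is $x$, as $\Gamma$ is finite. Thus the map in (1) is proper. Being affine, it is finite.

For (2), put $\Theta=P\circ\Gamma+\phi$. Since $\Theta\equiv f$ modulo $I^2$, we have $I=(\Theta)+I^2$. The ideal $I/(\Theta)$ is therefore finitely generated and equal to its square, so it is generated by an idempotent. On the corresponding open and closed part $Z$, the basis $\Theta$ is $f$.
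\end{proof}

\begin{lemma}\label{lem:cofinal}
For every ring $R$ and every $Z\in\F(R)$, there are $Z'\in\F(R)$ and $n\geq0$ with $Z+Z'\sim n\mu$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:presentation}, we may lift $Z$ to some $\F_A(R)$ and present it in $B_R$, with $q\geq1$. Apply Lemma~\ref{lem:summand} with $\Gamma=\nu$, $J=R$ and $P=(y_1^d,\dots,y_q^d)$, where $d$ is large and even. We obtain
\[
Z+Z'\simeq V(\nu^d+\phi)\sim V(\nu^d).
\]
By \eqref{eq:transfer}, the homotopy $V(\nu-ty)$, and \eqref{eq:power},
\[
V(\nu^d)\simeq\tr_{V(P)}V(\nu-y)\sim V(P)\cdot V(\nu)\sim nh\cdot V(\nu).
\]
This proves case (c), and in particular the case of $\FSyn^{\fr}$.

In cases (a) and (b), note that $V(\nu^d)$ is defined over $k$, where it is Artinian. Its conormal module in an affine space is free, so its image in $\F(k)$ lifts to $\FSyn^{\fr}(k)$; in case (b) we rescale a basis element to match the orientation. By the framed case, we can add a further object and reach a multiple of $h$ up to homotopy.
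\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Put $M=(\LA\F)(R)$ and let $x\in[S^1,M]$. We use Proposition~\ref{prop:approx} with all labels empty. It provides a triangulated circle $K$ such that $x$ is in the image of the additive map
\[
\ev\colon\pi_0(\LA\F)(R^K)\longrightarrow[S^1,M].
\]
Here $R^K$ is the coordinate ring of a polygon of affine lines over $R$, and $\ev$ takes $\mu$ to the constant loop at $\mu$. Lemma~\ref{lem:cofinal}, applied to the ring $R^K$, now gives Condition~\ref{cond}. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

We turn to part (ii). Quillen's patching argument glues objects over $R_a$ and $R_b$ if they are joined by one elementary homotopy over $R_{ab}$. It does not apply to a chain, whose intermediate terms may have poles. Adding up the chain gives one elementary homotopy, but leaves the intermediate terms at both ends. We will exchange them for an object defined over $R$. This requires a steep map whose zero fibre has only two points.

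\begin{lemma}\label{lem:steep}
For all $n\geq1$ and $w\geq0$ there is a $w$--steep map $P\colon\A^n_k\to\A^n_k$ with the following properties.
\begin{enumerate}
\item[(1)] $P(y)\equiv y$ modulo $(y_1,\dots,y_n)^2$. We write $V(P)=\{0\}+S$.
\item[(2)] There are $\widetilde S\in\FSyn^{\fr}(k[v])$, nilpotent functions $\zeta_1,\dots,\zeta_n$ on $\widetilde S$, an integer $e\geq0$, and an equivalence $S\simeq\langle v^e\rangle\cdot\widetilde S$ over $k[v^{\pm1}]$ under which $y_i=1-v\zeta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose pairwise coprime integers $N_1,\dots,N_n>w$, with product $N$. Give a variable $\eta_i$ the weight $w_i=N/N_i$. The weights have greatest common divisor $1$, so there are monomials $\alpha$ and $\beta$ of weights $l$ and $l+1$, for some $l\geq N$. Put
\[
Q_v(\eta)=\big(\eta_1^{N_1}-\eta_n^{N_n},\ \dots,\ \eta_{n-1}^{N_{n-1}}-\eta_n^{N_n},\ \alpha-v\beta\big).
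\]

We first show that $Q_1$ is $w$--steep. Suppose $\|\eta\|>1$, and let $\rho=\max_i|\eta_i|^{N_i}$, so that $\rho>\|\eta\|^w$. If the values $|\eta_i|^{N_i}$ are not all equal, then one of the first $n-1$ entries has absolute value $\rho$. If they are all equal, then $|\alpha|=\rho^{l/N}$ and $|\beta|=\rho^{(l+1)/N}$, so $|\alpha-\beta|>\rho$.

Next we find the zeros of $Q_v$. At a zero of the first $n-1$ entries, either all the $\eta_i$ vanish or none does. In the torus, these entries define the subgroup with character group
\[
\Lambda=\Z^n/(N_i\epsilon_i-N_n\epsilon_n:i<n),
\]
where $\epsilon_i$ is the standard basis. The weight map $\Lambda\to\Z$ is surjective. It takes the subgroup generated by $N_n\epsilon_n$, which has index $N$, isomorphically onto $N\Z$. Hence it is an isomorphism. Our subgroup is thus $\mathbb G_m$, with a coordinate $\tau$ such that $\eta_i=\tau^{w_i}$, and on it $\alpha-v\beta=\tau^l(1-v\tau)$.

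So the zero scheme of $Q_v$ over $k[v]$ is the disjoint union of two closed parts. One is the reduced scheme $\{v^{w_i}\eta_i=1\text{ for all }i\}$. The other, $S'$, is supported on $\eta=0$. The $\eta_i$ are nilpotent on $S'$, so it is finite over $k[v]$, and $Q_v$ makes it an object of $\FSyn^{\fr}(k[v])$.

Setting $v=1$, we see that $Q_1$ has a reduced isolated zero at $(1,\dots,1)$. Hence there is $G\in\mathrm{GL}_n(k)$ such that
\[
P(y)=G\,Q_1(1-y_1,\dots,1-y_n)
\]
satisfies (1). This map is still $w$--steep. The substitution $1-y_i=v^{w_i}\eta_i$ turns $Q_1$ into $Q_v$, with its entries multiplied by $v^N,\dots,v^N,v^l$. It also rescales the coordinates by the factors $-v^{w_i}$. Over $k[v^{\pm1}]$ it therefore identifies $S$ with $\langle cv^e\rangle\cdot S'$, where $c\in k^\times$ and
\[
e=(n-1)N+l-\sum_iw_i\geq0.
\]
Take $\widetilde S=\langle c\rangle\cdot S'$ and $\zeta_i=v^{w_i-1}\eta_i$.
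\end{proof}

\begin{proposition}\label{prop:subtraction}
Let $u\in R$ and $D=R_u$. If $Z_0,Z_1\in\F_A(D)$ are homotopic, then there are $E\in\F_A(R)$ and an elementary homotopy from $Z_0+E_D$ to $Z_1+E_D$.
\end{proposition}
\begin{proof}
\emph{Step 1: a homotopy between complements.} Add up the elementary homotopies in a chain from $Z_1$ to $Z_0$. The result is an elementary homotopy $W$ from $Z_1+C$ to $Z_0+C$, where $C$ is the sum of the intermediate objects. By Lemmas~\ref{lem:presentation} and~\ref{lem:summand}, the object $Z_0+Z_1+C$ is a summand of some $V(\nu^d+\phi)$ in $B_D$, where
\[
\Gamma'=\big(\nu^d+(1-s)\phi,\ s\big)\colon(B\times\A^1_s)_D\longrightarrow\A^{q+1}_D
\]
is finite. Note that $V(\Gamma')\simeq V(\nu^d+\phi)$. After adding a constant homotopy to $W$, we may assume $Z_0+Z_1+C\simeq V(\Gamma')$. Then $W_i$ is the complement of $Z_i$ in $V(\Gamma')$, for $i=0,1$.

This gives a presentation of $W$ modulo the ideal $J=(t(1-t))$ of $D[t]$. By Lemma~\ref{lem:presentation}, it extends to a presentation of $W$ after adding zero coordinates $z$. Let $I$ and $f$ be its ideal and basis. Put $\Gamma=(\Gamma',z)$, which is a finite map to $\A^n_D$ for some $n$. By construction $f$ restricts to $\Gamma$ on $W_0$ and on $W_1$.

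\emph{Step 2: the residual homotopy.} Let $w$ be the integer that Lemma~\ref{lem:summand} assigns to $W$ and $\Gamma$ over $D[t]$. Choose $P$ by Lemma~\ref{lem:steep} for this $n$ and $w$. Since $\Gamma$ vanishes on $W_0$ and $W_1$, and $P(y)\equiv y$ modulo $(y)^2$, we have
\[
P\circ\Gamma\equiv\Gamma\equiv f\pmod{I^2+J}.
\]
Lemma~\ref{lem:summand} gives a finite map $\Theta$ over $D[t]$, equal to $P\circ\Gamma$ at $t=0$ and $t=1$, and a decomposition $V(\Theta)=W+W'$. By \eqref{eq:transfer}, both end fibres of $V(\Theta)$ are
\[
V(P\circ\Gamma)=V(\Gamma)+T,\qquad T\simeq\tr_{S_D}V(\Gamma-y).
\]
Removing $W_i$ from $V(\Gamma)$ leaves $Z_i$. So $W'$ is an elementary homotopy from $Z_0+T$ to $Z_1+T$. It remains to show that $T$ is a summand of an object defined over $R$, since we may then add a constant homotopy to $W'$.

\emph{Step 3: clearing denominators.} Eliminate $s$ and $z$ from $V(\Gamma-y)$. The result is presented in $B$, over $S_D$, by the equations
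\[
\nu_i^d+(1-y_{q+1})\phi_i-y_i\qquad(1\leq i\leq q).
\]
Let $v\in R$ be a power of $u$ such that each $v\phi_i$ lifts to some $\psi_i\in\Os(B_R)$. This makes $R$ a $k[v]$--algebra. Under the equivalence $S_D\simeq\langle v^e\rangle\cdot\widetilde S_D$, the equations become
\[
\nu_i^d+\zeta_{q+1}\psi_i-1+v\zeta_i\qquad(1\leq i\leq q).
\]
These are defined over $\widetilde S_R$. Modulo the nilpotent ideal $(\zeta_1,\dots,\zeta_n)$ they are $\nu_i^d-1$, so their zero scheme is finite over $\widetilde S_R$. Let $E'\in\F_A(R)$ be its transfer. Then $T\simeq\langle v^e\rangle\cdot E'_D$.

Finally, $v^e$ lies in $R$ because $e\geq0$. The object $V(x(x+v^e))\in\FSyn^{\fr}(R)$ has $\langle v^e\rangle$ as a summand over $D$, namely the part $x=0$. Thus $T$ is a summand of $E_D$, where $E=V(x(x+v^e))\cdot E'$.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $a,b\in R$ generate the unit ideal. Any two classes in $\pi_0\M(R_a)$ and $\pi_0\M(R_b)$ which agree over $R_{ab}$ are the restrictions of a class in $\pi_0\M(R)$.
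\end{lemma}
\begin{proof}
By part (i) these sets are groups, so we may add to both classes an object defined over $R$. Adding a multiple of $\mu$, we may assume that they are represented by objects $Z_0\in\F(R_a)$ and $Z_1\in\F(R_b)$ which are joined over $R_{ab}$ by a chain of $r\geq1$ elementary homotopies.

Let $\Pi_r\subseteq R_a\times R_{ab}[t]^r\times R_b$ be the ring of tuples $(x,p_1,\dots,p_r,x')$ with
\[
x=p_1(0),\qquad p_i(1)=p_{i+1}(0),\qquad p_r(1)=x'
\]
in $R_{ab}$. It is the pullback of the surjection $R_{ab}[t]^r\to R_{ab}^{2r}$ along a map from $R_a\times R_{ab}^{r-1}\times R_b$. By Lemma~\ref{lem:patching}, the chain and its two ends patch to an object of $\F(\Pi_r)$. Lift this one object to $\F_A(\Pi_r)$, by Lemma~\ref{lem:lift}. This lifts $Z_0$ and $Z_1$ to objects of $\F_A$ which are still homotopic over $R_{ab}$. By Proposition~\ref{prop:subtraction}, after adding an object defined over $R$, we may therefore assume $r=1$.

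Patching again gives an object of $\F(\Pi_1)$. As $\F$ preserves filtered colimits, it comes from an object $Z\in\F(\Pi')$ for a finitely presented $R$--algebra $\Pi'$ mapping to $\Pi_1$. Denote the components of this map by
\[
\alpha\colon\Pi'\to R_a,\qquad\omega(t)\colon\Pi'\to R_{ab}[t],\qquad\beta\colon\Pi'\to R_b.
\]
The ring $R_a\times_{R_{ab}}R_{ab}[t]=R_a\oplus tR_{ab}[t]$ is the sequential colimit of copies of $R_a[t]$ along $t\mapsto bt$. So for large $N$, the map $\omega(b^Nt)$ lifts to an $R$--algebra map $\omega_a(t)\colon\Pi'\to R_a[t]$ with $\omega_a(0)=\alpha$. Likewise $\omega(1-a^Nt)$ lifts to $\omega_b(t)\colon\Pi'\to R_b[t]$ with $\omega_b(0)=\beta$.

Choose $c,c'\in R$ with $cb^N+c'a^N=1$. The maps $\omega_a(c)$ and $\omega_b(c')$ agree in $R_{ab}$, so they define a map $\Pi'\to R$. The base change of $Z$ along it is an object of $\F(R)$. It is homotopic to $Z_0$ over $R_a$ by means of $\omega_a(ct)$, and to $Z_1$ over $R_b$ by means of $\omega_b(c't)$.
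\end{proof}

Lemma~\ref{lem:gluing} concerns only $\pi_0$, but it holds for all rings. We reach the higher homotopy groups by applying it to rings of polynomial functions on complexes. The notation is that of Construction~\ref{cons:labelled}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Assume first that $a+b=1$. For $n\geq0$, let $K$ be a triangulated $(n+1)$--disc, and let $K_a$ and $K_b$ be the two hemispheres of its boundary. Thus $K_\emptyset=S^{n-1}$, and the other three corners of the square $K$ are contractible. A map of squares $x\colon K\to\M(R_\square)$ amounts to a point of the pullback in (ii), together with a map from $S^{n-1}$ to the fibre of $\M(R)$ over that point. It suffices to extend every such $x$, up to homotopy, to a labelled complex $C\supseteq K$ whose four corners are contractible. Indeed, all fibres are then nonempty and weakly contractible.

Let $C$ be the union of the collar $K\times[0,1]$ and the cone on $K\times1$, with $K=K\times0$. Define each corner $C_\lambda$ from $K_\lambda$ in the same way, the cone on the empty complex being the cone point. For nonempty $\delta\subseteq\{a,b\}$, let $C^\delta$ be obtained from $C$ by adding $\delta$ to the label of every simplex not contained in the collar. Then
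\[
(C^\delta)_\lambda=\begin{cases}C_\lambda&\text{if }\delta\subseteq\lambda,\\K_\lambda\times[0,1]&\text{otherwise.}\end{cases}
\]
In the first case $\lambda$ is nonempty, so $K_\lambda$ is contractible. Hence $K\to C^\delta$ is an equivalence of squares. It follows that $x$ extends to homotopy classes on $C^a$ and $C^b$ which agree on $C^{ab}$.

We now use Proposition~\ref{prop:approx}. After subdividing all these complexes sufficiently often, without changing their names, the two extensions come from classes
\[
x_a\in\pi_0\M(R^{C^a}),\qquad x_b\in\pi_0\M(R^{C^b})
\]
which agree in $\pi_0\M(R^{C^{ab}})$.

Let $\theta\in R^C$ be the function which is linear on simplices, is $0$ at the vertices of $K$, and is $1$ at all other vertices. Put $\tilde a=1-\theta b$ and $\tilde b=\theta b$. On simplices not contained in the collar, these functions equal $a$ and $b$. Localisation commutes with the finite limits defining our rings. So the maps from $R^C$ to $R^{C^a}$, $R^{C^b}$ and $R^{C^{ab}}$ become isomorphisms after inverting $\tilde a$, $\tilde b$ and $\tilde a\tilde b$, respectively.

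Lemma~\ref{lem:gluing}, applied to $\tilde a,\tilde b\in R^C$, now gives a class $\tilde x\in\pi_0\M(R^C)$ which agrees with $x_a$ once $\tilde a$ is inverted. Since $\tilde a=1$ on $K$, the classes $\tilde x$ and $x_a$ have the same restriction to $R^K$. Therefore $\ev(\tilde x)\in[C,\M(R_\square)]$ extends $x$, as required.

In general, choose multiples $a'$ of $a$ and $b'$ of $b$ with $a'+b'=1$. By the case just proved, the square $\M(R_\square)$ is the pullback of the squares obtained by inverting $a'$, $b'$ and $a'b'$ in $R$. Each of these is cartesian, because $a$ or $b$ has become a unit. So $\M(R_\square)$ is cartesian.

For the last assertion we use \cite[Thm.~3.3.4]{AHW}. It says that a presheaf on smooth $k$--schemes which is contractible on $\emptyset$, and takes these affine Zariski squares to pullbacks, agrees with its Zariski sheafification on affine schemes. By part (i) and the above, this applies to $(\LA\F)^{\gp}$. We conclude by \eqref{eq:known}.
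\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $\F$ be $\FSyn$, $\FSyn^{\ori}$ or $\FSyn^{\fr}$. Translation by multiples of the one--point scheme gives a map of presheaves
\[
\Z\times\LA\F_\infty\longrightarrow(\LA\F)^{\gp}.
\]
For connected $X$, the space $(\LA\F_\infty)(X)$ is the part of the telescope of virtual degree zero. By Theorem~\ref{thm:main} (i), the map is therefore an equivalence on connected affine schemes. In particular it is a Zariski--local equivalence on smooth $k$--schemes. Applying $\Lmot$ and \eqref{eq:known} gives the three equivalences of motivic spaces. The statement about sections follows from Theorem~\ref{thm:main} (ii).
\end{proof}

\section{Final remarks}\label{sec:final}

We close by describing what happens to the permutation of three points, extending part (i) to other presheaves, and showing that affineness is needed in part (ii).

\begin{remark}
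The question in \cite[Rmk.~1.3]{BEH} is also phrased as asking whether the cyclic permutation $\sigma$ of three points becomes trivial in $(\LA\FSyn_\infty)(k)$. For this loop our argument reads as follows. Represent $\sigma$ by the connected triple cover of a triangle of affine lines. By Lemma~\ref{lem:summand}, the cover is an open and closed part of a complete intersection which deforms linearly to a constant family. The residual part is a loop $r$ about which we know nothing. But a transposition of the three points commutes with $r$ and inverts $\sigma$, so the relation $\sigma+r=0$ forces $\sigma$ to be stably trivial.
\end{remark}

\begin{remark}
For $\FSyn^{\fr}$, the proof of part (i) uses only affine spaces and the maps $(y_1^d,\dots,y_q^d)$. It thus works over $\Z$, and shows that the cyclic permutation of $nh$ is trivial in $(\LA\FSyn^{\fr})(\Z)$ for some $n\geq2$. Let $\mathcal G$ be an $\A^1$--invariant presheaf with framed transfers over any base scheme, taking finite disjoint unions to products. A section $x\in\mathcal G(X)$ defines a map of $\mathbb E_\infty$--monoids
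\[
(\LA\FSyn^{\fr})(\Z)\longrightarrow\mathcal G(X),\qquad S\longmapsto S\cdot x.
\]
By Recollection~\ref{rec:cyclic}, the telescope $\tel_{h\cdot x}\mathcal G(X)$ is the localisation $\mathcal G(X)[(h\cdot x)^{-1}]$. In this sense framed transfers always make localisations telescopic.
\end{remark}

\begin{example}
The last assertion of Theorem~\ref{thm:main} (ii) fails for $X=\mathbb P^1$, even with the group completion in place of the telescope. Let $Y$ be the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. It is affine, and a projection $Y\to\mathbb P^1$ is a motivic equivalence. Its inverse is a map $\Sigma^\infty\mathbb P^1_+\to\Sigma^\infty Y_+$ which is an isomorphism on $H^{2,1}=\operatorname{Pic}\cong\Z$. On the other hand, a scheme finite over $\mathbb P^1$ is proper, so it has finite image in $Y$. Every framed correspondence from $\mathbb P^1$ to $Y$ thus factors through an open subset on which the generator of $\operatorname{Pic}(Y)$ is trivial, and acts by zero on $\operatorname{Pic}$.
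\end{example}

\appendix

\section{Patching and simplicial approximation}\label{app}

In this appendix we show that maps from finite complexes to $(\LA\F)(R)$ are represented by algebraic families. The arguments are standard, but we need a version for squares, and for singular rings, so we give the proofs.

\begin{notation}
Let $\Hs(R)$ be the set of closed subschemes $Z\subseteq\A^j_R$ which are finite syntomic over $R$, in the colimit over $j$. In case (b) of Setting~\ref{setting} we include an orientation of $Z$. In case (c) we include a map $Z\to Y$ and a basis of the conormal module. There is a forgetful map $\Hs\to\F$.
\end{notation}

\begin{lemma}\label{lem:patching}
Let $R=R_1\times_{R_0}R_2$ with $R_1\to R_0$ surjective. Then $\Hs(R)=\Hs(R_1)\times_{\Hs(R_0)}\Hs(R_2)$. Moreover, objects of $\F(R_1)$ and $\F(R_2)$ which become equivalent over $R_0$ are, up to equivalence, the restrictions of an object of $\F(R)$.
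\end{lemma}
\begin{proof}
By \cite[\S2]{Mil}, finitely generated projective $R$--modules are equivalent to pairs of such modules over $R_1$ and $R_2$ with an isomorphism over $R_0$. The same follows for finite locally free algebras. Being syntomic can be checked on fibres, and so can being generated by given elements. Both properties therefore patch, since every point of $\Spec R$ comes from $\Spec R_1$ or $\Spec R_2$. For the patched scheme $Z$, the square $\Os(Z)=\Os(Z_1)\times_{\Os(Z_0)}\Os(Z_2)$ is again of the given type. Hence maps to $Y$, orientations and conormal bases patch as well.

Only the statement about framings remains. Embed $Z$ in an affine space. After adding zero coordinates, the framings of $Z_1$ and $Z_2$ come from conormal bases which differ over $Z_0$ by a product of elementary matrices. Lift this product to $Z_1$, correct the basis there, and patch.
\end{proof}

The next lemma is the comparison of normal and tangential framings from \cite[\S2.3]{EHK1}; see also \cite[\S3.5]{EHK3}. We recall the argument.

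\begin{lemma}\label{lem:hilb}
For every ring $R$, the map $(\LA\Hs)(R)\to(\LA\F)(R)$ is an equivalence.
\end{lemma}
\begin{proof}
Colimits of presheaves are universal. So a map over a base presheaf is an $\LA$--equivalence on affine schemes if this holds for its fibre over each $R$--point of the base, viewed as a functor of $R$--algebras.

Let $\F'$ classify objects of $\F$ together with an embedding in $\A^\infty$. The fibre of $\F'\to\F$ over $Z$ is the presheaf of embeddings of $Z$. An embedding over $\partial\Delta^n$ extends over $\Delta^n$, as at the start of the proof of Lemma~\ref{lem:presentation}. So $\LA$ of this fibre is contractible. In cases (a) and (b) we have $\Hs=\F'$, and we are done.

In case (c), regard $\Hs\to\F'$ as a map over the presheaf of embedded schemes with a map to $Y$ and stably free conormal module. After choosing a stable basis, its fibre over $Z$ is the map $\mathrm{GL}(Z_{R'})\to\Omega\KK(Z_{R'})$, for $R$--algebras $R'$. Now $B\mathrm{GL}\to B\mathrm{GL}^+$ is acyclic, and remains so after applying $\LA$. The source then has abelian fundamental group, as elementary matrices are homotopic to the identity. So the map becomes an equivalence. Taking loops, which commutes with realisations of connected pointed spaces, completes the proof.
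\end{proof}

\begin{construction}[Labelled complexes]\label{cons:labelled}
Fix $a,b\in R$. For a subset $\lambda$ of the set of symbols $\{a,b\}$, let $R_\lambda$ be the corresponding localisation. These rings form a square $R_\square$.

A \emph{labelled complex} is a finite ordered simplicial complex $K$ with a label $\ell(\sigma)\subseteq\{a,b\}$ on each simplex, such that $\ell(\tau)\subseteq\ell(\sigma)$ when $\tau$ is a face of $\sigma$. The subcomplexes $K_\lambda=\{\sigma:\ell(\sigma)\subseteq\lambda\}$ form a square of simplicial sets, also denoted $K$. We have $K_{ab}=K$ and $K_\emptyset=K_a\cap K_b$, and the labels amount to a choice of $K_a$ and $K_b$. The barycentric subdivision $\sd K$ is formed in each corner, and the last vertex map $\sd K\to K$ is an equivalence of squares.

Let $R^K$ be the ring of families of polynomial functions $p_\sigma\in R_{\ell(\sigma)}[\Delta^\sigma]$ such that, for $\tau\subseteq\sigma$, the restriction of $p_\sigma$ to $\tau$ is the image of $p_\tau$. It is a finite limit of the rings $R_{\ell(\sigma)}[\Delta^\tau]$.

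An $n$--simplex of $K_\lambda$ gives a ring map $R^K\to R_\lambda[\Delta^n]$. For any functor $\mathcal G$ from rings to spaces, these maps induce $\mathcal G(R^K)\to\Map(K,(\LA\mathcal G)(R_\square))$, where the target is a space of maps of squares. The target is $\A^1$--invariant in $R$, and $(R[t])^K=R^K[t]$. We therefore get a map
\[
\ev\colon(\LA\mathcal G)(R^K)\longrightarrow\Map\big(K,(\LA\mathcal G)(R_\square)\big).
\]
It is natural in $\mathcal G$ and $K$, and compatible with finite products in $\mathcal G$. For $\mathcal G=\F$ it is thus additive, and it takes $\mu$ to the constant map at $\mu$. If all labels are empty, the target is the ordinary mapping space from $K$ to $(\LA\mathcal G)(R)$.
\end{construction}

\begin{proposition}\label{prop:approx}
For every labelled complex $K$, the map $\ev$ induces a bijection
\[
\colim_j\pi_0(\LA\F)(R^{\sd^jK})\xrightarrow{\ \cong\ }[K,(\LA\F)(R_\square)].
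\]
The same holds with $\M$ in place of $\LA\F$.
\end{proposition}
\begin{proof}
The statement for $\M$ follows by taking the colimit along $+\mu$, since $K$ is finite. For the first statement we may replace $\F$ by $\Hs$, by Lemma~\ref{lem:hilb}. Let $X$ be the square of simplicial sets $\Hs(R_\square[\Delta^\bullet])$.

Attaching a simplex $\sigma$ with label $\lambda$ changes $R^K$ by a pullback along the surjection $R_\lambda[\Delta^\sigma]\to R_\lambda^{\partial\sigma}$. By Lemma~\ref{lem:patching} and induction on the number of simplices, $\Hs(R^K)$ is the set of strict maps of squares $K\to X$. The map $\ev$ sends such a map to its homotopy class.

The square $K$ is a finite cell complex for the projective model structure, and Kan's $\mathrm{Ex}^\infty X$ is a fibrant replacement of $X$. So every homotopy class is represented by a strict map $\sd^jK\to X$ for some $j$. This proves surjectivity.

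Suppose that two strict maps $\sd^jK\to X$ have the same homotopy class. A homotopy between them is represented by a strict map $K''\to X$, where $K''=\sd^i(\sd^jK\times\Delta^1)$. Put $K'=\sd^{i+j}K$, and let $\iota_0,\iota_1\colon K'\to K''$ be the two end inclusions. For injectivity it suffices to join the induced ring maps $R^{K''}\to R^{K'}$ by a chain of polynomial homotopies, after further subdivision of $K'$.

Let $H$ be a continuous homotopy from $\iota_0$ to $\iota_1$ which respects the corners. By Lebesgue's lemma, there are times $0=t_0<\dots<t_r=1$ and a subdivision of $K'$ on which each pair $H_{t_{l-1}},H_{t_l}$ has a common simplicial approximation; cf.\ \cite[\S3.5]{Spa}. The maps $\iota_0$ and $\iota_1$, composed with last vertex maps, are simplicial approximations to $H_0$ and $H_1$. It remains to compare two simplicial approximations $\alpha$ and $\beta$ to the same map $H_{t_l}$. Both send the vertices of a simplex $\sigma$ into the smallest simplex containing the image of its barycentre under $H_{t_l}$. The label of that simplex is contained in $\ell(\sigma)$. Hence pullback along $(1-t)\alpha+t\beta$ defines a ring map $R^{K''}\to R^{K'}[t]$, which is the required homotopy.
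\end{proof}

\end{document}
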